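# A first-moment proof of the optimal non-adaptive bounds for testing order patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Eliezer and Canonne proved that every order pattern of length $k\ge3$ has a non-adaptive one-sided tester with $O(\varepsilon^{-1/(k-1)}n^{1-1/(k-1)})$ queries. They also proved that this is optimal for some patterns and nearly optimal for almost all. We give a short, self-contained proof of these results. The upper bound follows from one computation of an expectation: if the tester finds no copy of the pattern, its own coin tosses describe a cheap repair of the input. The proof covers a wider range of $\varepsilon$, and the constants in both directions are independent of $k$.

## 1. Introduction

Let $\pi$ be a permutation of $[k]$. A *copy* of $\pi$ in $f\colon[n]\to\mathbb R$ is a set of positions $x_1<\dots<x_k$ such that $f(x_i)<f(x_j)$ exactly when $\pi_i<\pi_j$. A sequence with no copy is *$\pi$-free*. Let $\operatorname{dist}(f)$ be the least number of values that must be changed to make $f$ $\pi$-free.

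A *tester* chooses a random set of positions in advance, reads $f$ there, and accepts or rejects. It must always accept a $\pi$-free input, and it must reject with probability at least $2/3$ when $\operatorname{dist}(f)>\varepsilon n$. Thus all testers here are non-adaptive and one-sided. Let $q_\pi(n,\varepsilon)$ be the least worst-case number of queries of a tester.

### Previous results

Newman, Rabinovich, Rajendraprasad and Sohler [NRRS] introduced the problem. They showed that uniform sampling gives $q_\pi=O(n(\varepsilon n)^{-1/k})$, and that certain patterns need $\Omega(n^{1-2/(k+1)})$ queries. Ben-Eliezer and Canonne [BC] found the optimal general bound. We prove their main result, together with their general lower bound, in the following slightly stronger form. The terms in part (d) are defined in Section 3.

**Theorem 1.** *Let $\pi$ have length $k\ge3$.*

**(a)** *If $n^{-1/5}\le\varepsilon\le1$, then $q_\pi(n,\varepsilon)\le C\,n(\varepsilon n)^{-1/(k-1)}$, where $C$ is an absolute constant.*

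*In the remaining parts, let $1/n\le\varepsilon\le1/(4k)$.*

**(b)** *If $1$ and $k$ are adjacent in $\pi$, then $q_\pi(n,\varepsilon)\ge\frac16\,n(\varepsilon n)^{-1/(k-1)}$.*

**(c)** *For all but an $O(\log^2k/k)$ fraction of the patterns of length $k\ge4$, we have $q_\pi(n,\varepsilon)\ge\frac16\,n(\varepsilon n)^{-1/(k-3)}$.*

**(d)** *If $\pi$ has a unique signed partition with $u$ parts, then $q_\pi(n,\varepsilon)\ge\frac16\,n(\varepsilon n)^{-1/u}$.*

In [BC], part (a) is proved for $\varepsilon\ge c_kn^{-1/9}$ and large $n$, and the lower bounds for $\varepsilon<\varepsilon_0(k)$ and large $\varepsilon n$. The constants there depend on $k$, and the exceptional fraction in (c) is $O(k^{-1/4})$. I know of no other proof. Later work on adaptive testers [NV] and on sequences with few distinct values [CMV] quotes the result from [BC].

### What is new

The main contribution is the proof of (a). The proof in [BC] fixes a large family of disjoint copies and splits into two cases according to the shape of most of them. The first case uses a variance bound followed by a second sampling stage. The second case splits again into $k>3$ and $k=3$, and the latter needs a covariance computation. Lemma 2 replaces all three analyses by one deletion process. It needs no family of disjoint copies and no second moment, and it treats all $k$ alike.

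Our lower bounds are a streamlining of those in [BC]. A different padding of the hard inputs removes their lifting argument. One direct lemma gives both (b) and (c), so their notions of entangling and shadowing are not needed.

We keep four ideas from [BC]: sampling both blocks and points, exchanging the extreme entries of a copy, signed partitions planted at random offsets, and the forcing step in Lemma 3. No result of [BC] is assumed. We do not reprove their hierarchy theorems or their general criterion on entanglings.

An appendix, not used in the proof, shows that (a) is false if $\varepsilon$ is left unrestricted.

### A standard observation

The values in a copy are distinct, so a copy uses at most one entry from any run of equal values. Hence a $\pi$-free restriction $f|_S$ extends to a $\pi$-free sequence on $[n]$: fill the gaps by repeating neighbouring values. This has two consequences.

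* If deleting $Z$ positions leaves a $\pi$-free sequence, then $\operatorname{dist}(f)\le Z$.
* A tester can reject only when the positions it reads contain a copy.

## 2. The upper bound

Cut $[n]$ into $\lceil n/m\rceil$ intervals of length at most $m$, called *blocks*. Give every position and every block an independent coin that shows heads with probability $p$. Let $Q$ be the set of positions whose own coin or block coin shows heads. Then $\mathbb E|Q|\le2pn$.

The idea is that two entries of a copy can be caught at the price of a single factor $p$. Either two entries share a block, or the smallest and largest entries have many substitutes.

**Lemma 2.** *Let $0<p\le1/4$ and $s=\lceil2/\sqrt p\,\rceil$. For every $f$,*

$$
\operatorname{dist}(f)\cdot\Pr\big[f|_Q\text{ is }\pi\text{-free}\big]\;\le\;2s\Big\lceil\frac nm\Big\rceil+\frac{k}{p^{k-1}}+\frac{2m}{p}. \tag{1}
$$

*Proof.* Sort the positions of each block by value, breaking ties arbitrarily. Call the first $s$ its *low spares* and the last $s$ its *high spares*. In a block with at most $2s$ positions, every position is a spare. Any $s$ coins include a head with probability

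$$
1-(1-p)^s\;\ge\;1-\frac1{1+sp}\;\ge\;\frac{2\sqrt p}{1+2\sqrt p}\;\ge\;\sqrt p. \tag{2}
$$

Delete all the spares without looking at their coins. Then play the following round repeatedly, until a round succeeds or the undeleted positions contain no copy.

> Take the lexicographically first copy among the undeleted positions. If two of its entries share a block, mark two such entries. Otherwise mark its smallest and largest entries.
>
> 1. Reveal the coins of the $k-2$ unmarked positions, and delete these positions.
> 2. If all of them show heads, take the one or two blocks containing the marked entries. Reveal their block coins and the coins of their spares, and delete these blocks entirely.
>
> The round *succeeds* if step 2 is carried out and either
>
> * the marked entries share a block, and its coin shows heads; or
> * they do not, and both a low spare in the block of the smallest entry and a high spare in the block of the largest entry show heads.

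Every round deletes a position, so the process stops.

*If a round succeeds, then $Q$ contains a copy.* In the first case it contains the chosen copy. In the second case, replace the smallest and largest entries by the two spares. All $k$ entries lie in different blocks, so their left-to-right order is unchanged. The minimum can only decrease and the maximum can only increase, so the order of the values is unchanged too.

*Every round uses fresh coins.* While a position is undeleted, its coin, its block coin and the coins of the spares in its block are all unrevealed. Also, steps 1 and 2 use different coins, because the chosen copy contains no spare.

Therefore, given any history, a round deletes at most $k+2mp^{k-2}$ positions in expectation. By (2), it succeeds with probability at least $p^{k-2}\cdot p$. Round $i+1$ is thus played with probability at most $(1-p^{k-1})^i$, and the total number $Z$ of deleted positions satisfies

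$$
\mathbb EZ\;\le\;2s\Big\lceil\frac nm\Big\rceil+\sum_{i\ge0}(1-p^{k-1})^i\,\big(k+2mp^{k-2}\big).
$$

This is the right side of (1). If $f|_Q$ is $\pi$-free, then no round succeeds, so the process ends with no copy left and $Z\ge\operatorname{dist}(f)$. Hence the left side of (1) is at most $\mathbb EZ$. ∎

**Proof of Theorem 1(a).** Let $D=\varepsilon n$, so that $1\le n\le D^{5/4}$. Take

$$
p=10^4D^{-1/(k-1)}\ge10^4D^{-1/2},\qquad m=\lceil\sqrt D\,\rceil .
$$

If $p>1/4$, read all $n<4pn$ positions. Otherwise $s\le3/\sqrt p\le0.03D^{1/4}$, $\lceil n/m\rceil\le2D^{3/4}$ and $m\le2\sqrt D$. The right side of (1) is then at most

$$
\big(0.12+k\cdot10^{-4(k-1)}+4\cdot10^{-4}\big)D<D/6 .
$$

So if $\operatorname{dist}(f)>D$, then $Q$ contains a copy with probability at least $5/6$.

The tester draws $Q$. If $|Q|>12pn$, which has probability at most $1/6$ by Markov's inequality, it accepts without reading anything. Otherwise it reads $Q$ and rejects exactly when it sees a copy. It makes at most $12pn$ queries and rejects with probability at least $2/3$ when $\operatorname{dist}(f)>D$. ∎

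## 3. The lower bounds

A *signed partition* cuts $[k]$ into consecutive intervals $J_1,\dots,J_u$ and declares each of them *rising* or *falling*. For a finite set $L\subset\mathbb Z$, let $F(L)$ be the concatenation of $u$ *segments*. Segment $i$ consists of the strings

$$
(kr+\pi_j)_{j\in J_i},\qquad r\in L,
$$

listed with $r$ increasing if $J_i$ is rising, and with $r$ decreasing if $J_i$ is falling.

The entries of $F(L)$ are distinct integers. The entries $kr+1,\dots,kr+k$ form a copy of $\pi$, called *level $r$*. For example, if $\pi=(1,3,2)$, with $\{1,2\}$ falling and $\{3\}$ rising, then

$$
F(\{0,1,2\})=(7,9,\;4,6,\;1,3\mid2,5,8).
$$

The signed partition is *unique* if the levels are the only copies in $F(\{0,\dots,k-1\})$. The same then holds in every $F(L)$, because a copy meets at most $k$ levels and only the relative order of the levels matters. This is the definition in [BC], except that we allow all choices of signs.

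**Proof of Theorem 1(d).** Put

$$
M=\lfloor\varepsilon n\rfloor+1\le2\varepsilon n\le\frac n{2k},\qquad N=\Big\lfloor\frac{n-kM}u\Big\rfloor,
$$

so that $u(N+1)>n/2$. Cut $[n]$ into $u$ fixed consecutive *windows*, the $i$th of length at least $|J_i|M+N$. Define a random input $f$ by placing segment $i$ of $F([M])$ in window $i$, at an independent uniform offset in $\{0,\dots,N\}$.

To fill the rest of window $i$, fix any $j\in J_i$ and take the values $-ki+\pi_j$ and $k(M+i)+\pi_j$. If $J_i$ is rising, repeat the first value to the left of the segment and the second to its right. If $J_i$ is falling, do the opposite.

Collapsing the repeated values turns $f$ into a subsequence of $F(\{-u,\dots,M+u\})$ with at most one entry from each level outside $[M]$. By uniqueness, the copies in $f$ are exactly the levels $1,\dots,M$. They are disjoint, so $\operatorname{dist}(f)\ge M>\varepsilon n$.

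Fix a set $Q$ of at most $q$ positions, with $q_i$ of them in window $i$. The first entry of a given level in window $i$ is uniform over $N+1$ positions, independently for different $i$. By the AM–GM inequality, $Q$ contains that level with probability at most

$$
\prod_{i=1}^u\frac{q_i}{N+1}\le\Big(\frac q{u(N+1)}\Big)^u\le\Big(\frac{2q}n\Big)^u .
$$

Sum over the $M$ levels and average over the tester's choice of $Q$. A tester with $q$ queries must satisfy $2/3\le2\varepsilon n(2q/n)^u$. Hence $q\ge\frac n2(3\varepsilon n)^{-1/u}\ge\frac16n(\varepsilon n)^{-1/u}$. ∎

For (b) and (c), define $a$ and $b$ by $\pi_a=1$ and $\pi_b=k$. Negating the input shows that replacing each $\pi_j$ by $k+1-\pi_j$ does not change $q_\pi$. So we may assume $a<b$.

**Lemma 3.** *Let $a\le c<b$. Suppose that the pairs $\{a,a+1\}$, $\{c,c+1\}$, $\{b-1,b\}$ are all equal or pairwise disjoint, and that*

$$
\pi_c\le\pi_{a+1}\le\pi_{c+1}\quad\text{and}\quad\pi_c\le\pi_{b-1}\le\pi_{c+1}. \tag{3}
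$$

*Then the partition of $[k]$ into these pairs and singletons is unique for a suitable choice of signs.*

*Proof.* Declare the pairs falling. Since $\pi$ increases on each pair, we have:

$(*)$ Two entries in the segment of a pair appear in increasing order only if they are the two entries of one level.

Declare a singleton $\{j\}$ with $j<c$ falling exactly when $\pi_j<\pi_{j+1}$. Declare a singleton $\{j\}$ with $j>c+1$ falling exactly when $\pi_{j-1}<\pi_j$.

Let $y_1,\dots,y_k$ be the values of a copy in $F(L)$, from left to right. Let $\sigma(j)$ be the index of the segment containing $y_j$, and let $h(j)$ be the index of the part containing $j$. We claim that

$$
\sigma(j)\ge h(j)\ \text{ for }j\le c,\qquad\sigma(j)\le h(j)\ \text{ for }j\ge c+1. \tag{4}
$$

The first inequality holds for $j=1$. If it first fails at $j+1\le c$, then

$$
h(j)\le\sigma(j)\le\sigma(j+1)<h(j+1)\le h(j)+1.
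$$

So $j$ ends its part, and both $y_j$ and $y_{j+1}$ lie in the segment of that part. For a singleton, this contradicts the choice of sign. Otherwise $j=a+1$, and $y_a$ lies in the same segment because $\sigma(a)\ge h(a)$. Then the minimum $y_a$ is followed there by two larger entries, contradicting $(*)$. The second inequality is proved in the same way from the right, using the maximum $y_b$.

By (4), both $y_c$ and $y_{c+1}$ lie in the segment of $\{c,c+1\}$. By $(*)$, they equal $kr+\pi_c$ and $kr+\pi_{c+1}$ for some $r$. The $y_j$ are distinct integers ordered like $\pi$, so $y_j=kr+\pi_j$ whenever $\pi_c\le\pi_j\le\pi_{c+1}$. By (3), this applies to $j=a+1$ and to $j=b-1$.

In particular, $y_{a+1}$ lies in level $r$ and in the segment of $\{a,a+1\}$. By (4), $y_a$ lies in that segment too, and $(*)$ gives $y_a=kr+1$. Symmetrically, $y_b=kr+k$. These are the minimum and maximum of the copy, so the copy is level $r$. ∎

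**Proof of Theorem 1(b).** Here $b=a+1$. Lemma 3 with $c=a$ gives a unique signed partition with $k-1$ parts. Apply (d). ∎

**Proof of Theorem 1(c).** By (d), it suffices to apply Lemma 3 with three disjoint pairs, since this gives $k-3$ parts.

Choose $\pi$ uniformly and condition on $a$ and $b$, with $d=b-a\ge3$. Generate the relative order of the other entries by independent uniform variables $U_j\in[0,1]$. The variables

$$
\alpha=\min(U_{a+1},U_{b-1}),\qquad\beta=1-\max(U_{a+1},U_{b-1})
$$

have joint density at most $2$. The indices $a+2,\dots,b-2$ contain $t=\lfloor(d-3)/2\rfloor$ disjoint pairs $\{c,c+1\}$. Given $\alpha$ and $\beta$, each of these pairs satisfies (3) independently with probability $\alpha\beta$. The probability that none does is at most

$$
2\int_0^1\!\!\int_0^1(1-\alpha\beta)^t\,d\alpha\,d\beta=\frac2{t+1}\sum_{i=1}^{t+1}\frac1i=O\Big(\frac{\log d}d\Big).
$$

Each value of $d$, including $1$ and $2$, has probability at most $2/k$. Summing over $d$ bounds the exceptional fraction by $O(\log^2k/k)$. ∎

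This completes the proof of Theorem 1.

## Appendix. Some restriction on $\varepsilon$ is necessary

In [BC], $\varepsilon$ is taken to be constant or slowly decreasing. The following proposition shows that such an assumption cannot be dropped. For $k=4$, an unrestricted version of Theorem 1(a) would give $O(nM^{-1/3})$ queries in its setting.

**Proposition 4.** *Let $\pi=(2,4,1,3)$. For every integer $M\ge1$ there are infinitely many $n$ with $q_\pi\big(n,\frac M{2n}\big)>\frac1{14}nM^{-1/4}$.*

*Proof.* Write $v^*$ for a possibly empty run of the value $v$. The sequence

$$
0^*\;2\;0^*\;5\;3^*\;1\;6^*\;4\;6^*
$$

contains exactly one copy, namely $(2,5,1,4)$. Indeed, the first entry of a copy must be the $2$. This forces the third to be the $1$, and then the other two are forced.

Place $M$ such sequences side by side, adding $7i$ to the $i$th. No proper nonempty prefix of $\pi$ lies entirely below the rest, so no further copy arises. Thus, for any $B=4M$ prescribed positions, there is an input whose copies are exactly $M$ disjoint quadruples of these positions. Its distance from being $\pi$-free is at least $M$.

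Let $\delta=M^{-1/4}/14$ and $n=B^T$ with $T\ge6B/\delta^2$. Divide $[n]$ repeatedly into $B$ equal intervals, forming a tree of depth $T$. Choose a uniform depth in $\{0,\dots,T-1\}$ and a uniform interval $I$ at that depth. Prescribe one independent uniform position in each child of $I$.

Fix $Q$ with $|Q|\le\delta n$, and let $\rho(I)=|Q\cap I|/|I|$. We use the standard energy argument behind regularity lemmas for words, as in [APP]. Along a random root-to-leaf path, $\rho$ is a martingale in $[0,1]$, so its expected squared increments sum to at most $1$. Hence some child of $I$ has density above $\rho(I)+\delta$ with probability at most $B/(T\delta^2)\le1/6$. Also $\Pr[\rho(I)>6\delta]\le1/6$.

Outside these two events, $Q$ contains a copy with probability at most $M(7\delta)^4=1/16$. The total is less than $2/3$, so $\delta n$ queries do not suffice. ∎
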